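\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Twists and the number of geodesics in flip-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parlier and Pournin proved that, except for a few small surfaces, two
triangulations at distance $k$ in the flip-graph of a surface can be joined by
exponentially many geodesics. We give a short, self-contained proof with the
same bound. It needs no convexity theorem and rests on one integer, which
measures how much a triangulation twists around a cylinder. That integer also
yields the polynomial growth that they found for cylinders and twice-punctured
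disks. By separate arguments, we show that the growth is exponential in the two
cases that they left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

Two vertices of a tree are joined by one geodesic, while opposite corners of a
square in the grid $\Z^2$ are joined by exponentially many. The number of
geodesics in a graph is a delicate quantity: quasi-isometries do not preserve
it, and in order to bound it from below one has to certify that certain paths
are exactly shortest. This article is about that number for flip-graphs, which
serve as models for mapping class groups \cite{DP} and include the graphs of
the associahedra \cite{STT}.

Let $\Sigma$ be a compact, connected, orientable surface of genus $g$ with $b$
boundary components. It carries a finite non-empty set $P$ of marked points
that meets every boundary component. The $p$ marked points in the interior of
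$\Sigma$ are called punctures. The flip-graph $\F(\Sigma)$ has a vertex for each
triangulation of $\Sigma$ with vertex set $P$, and an edge for each pair of
triangulations that differ in one arc. Following Parlier and Pournin \cite{PP},
we write $\Delta_k(\Sigma)$ for the maximum number of geodesics between two
vertices at distance $k$ in $\F(\Sigma)$. If $\kappa$ is the number of arcs in a
triangulation, then $\Delta_k(\Sigma)\leq\kappa^k$. The main theorem of
\cite{PP} is an exponential lower bound, which we prove in the following form.

\begin{thm}\label{thm.exp}
Assume that one of the following holds:
\begin{itemize}
\item[(i)] $g\geq2$,
\item[(ii)] $g=1$ and $p+b\geq2$,
\item[(iii)] $g=0$, $p+b\geq3$, and $p+2b\geq5$.
\end{itemize}
Then, for every positive integer $k$,
$$
\Delta_k(\Sigma)\geq\binom{k}{\lfloor k/2\rfloor}\geq\frac{2^k}{k+1}.
$$
\end{thm}

The explicit bound in \cite{PP} is Stirling's estimate for this same binomial
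coefficient. The theorem covers every surface with $2g+p+b\geq3$ but five. Three
of them are the exceptions listed in \cite[Theorem 1.1]{PP}: the $4$-punctured
sphere, the one-holed torus ($g=b=1$ and $p=0$), and the $2$-punctured disk. The
other two are the $3$-punctured sphere and the once-punctured torus. They do not
appear in that list in the arXiv version of \cite{PP} but have to be excluded,
since the flip-graph of the former is finite and that of the latter is a tree.

The proof in \cite{PP} locates a copy of the grid $\Z^2$ in $\F(\Sigma)$ through
three propositions and six lemmas, each devoted to a family of surfaces. That
the monotone paths of the grid are geodesics in $\F(\Sigma)$ is then deduced
from the strong convexity theorem of Disarlo and Parlier \cite{DP}, by which a
geodesic never removes an arc common to its two ends. We keep the grid and
replace both steps. The grid comes from one construction, applied to two
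disjoint curves. Its two coordinates extend to functions on all of
$\F(\Sigma)$, which we call twists. We check that a flip changes at most one of
them, and by at most one unit, so that monotone paths are geodesics.

Twists are defined by rounding the ends of arcs on the circle at infinity.
Rounding is a version of the projection that Sleator, Tarjan, and Thurston
\cite{STT} introduced for polygons, which was extended to surfaces in \cite{DP}
and, without punctures, in \cite{BZ}. The saving is that we only retain a
number, and never have to construct a projected triangulation. This number is
in the spirit of the annular projections of Masur and Minsky \cite{MM}.

A single twist is enough to recover the polynomial cases
\cite[Theorems 1.2 and 1.3]{PP}, although we do not make the degree explicit as
is done there for cylinders.

\begin{thm}\label{thm.poly}
If $\Sigma$ is an unpunctured cylinder or a $2$-punctured disk, then
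$\Delta_k(\Sigma)$ is bounded above by a polynomial in $k$.
\end{thm}

Two cases are left open in \cite{PP} and, as far as we know, have not been
treated since. We settle them by different means.

\begin{thm}\label{thm.rest}
If $\Sigma$ is the $4$-punctured sphere, then
$\Delta_k(\Sigma)\geq2^{\lfloor k/2\rfloor}$. If $\Sigma$ is a one-holed torus,
then $\Delta_k(\Sigma)\geq2^{\lfloor k/4\rfloor}$.
\end{thm}

This completes the classification, as the only other surfaces are the
once-punctured torus and those with a finite flip-graph (the $3$-punctured
sphere and the disks with at most one puncture). The whole proof of
Theorem~\ref{thm.exp} is in Sections \ref{sec.twist} and~\ref{sec.exp}.
Theorems \ref{thm.poly} and \ref{thm.rest} are proven in Sections
\ref{sec.poly} and \ref{sec.rest}.

\section{Triangulations, rings, and twists}\label{sec.twist}

An \emph{arc} is a non-contractible simple path or loop that meets $P$ exactly
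at its ends, considered up to homotopy through such paths. A
\emph{triangulation} is a maximal set of pairwise non-crossing arcs. It cuts
$\Sigma$ into triangles, and a \emph{flip} exchanges the diagonals of the
quadrilateral formed by two adjacent triangles. The graph $\F(\Sigma)$ is
connected \cite{Hatcher} and we denote its distance by $d$.

We use the standard picture of the universal cover. Glue ideal hyperbolic
triangles, without shear, according to some triangulation. The universal cover
of $\Sigma\setminus P$ then becomes a convex subset of the hyperbolic disk. Arcs
lift to chords of the circle at infinity, and every triangulation lifts to a
tiling of the cover by ideal triangles. All these tilings have the same vertex
set $V$. Two chords \emph{cross} when they have four distinct ends that
alternate along the circle.

\begin{defn}
A \emph{ring} of a triangulation $R$ is a pair of triangles of $R$ that, glued
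along two common arcs, form a cylinder with one marked point on each boundary
component.
\end{defn}

Fix a ring of $R$. It lifts to bi-infinite chains of triangles that we call
\emph{strips}. Choose a strip $S$. Its vertices form two rows $(x_i)_{i\in\Z}$
and $(y_j)_{j\in\Z}$, its \emph{sides} are the chords $x_ix_{i+1}$ and
$y_jy_{j+1}$, and a deck transformation $\gamma$ increases all the indices by
$1$. We say that the chord $x_iy_j$ has \emph{slope} $j-i$, and we choose the
indices in such a way that the two arcs inside the ring have slopes $0$ and $1$,
as in Figure~\ref{fig.strip}. Replacing these arcs by the ones of slopes $m$ and
$m+1$ results in a triangulation $R_m$. Flipping the arc of slope $m$ changes
$R_m$ into $R_{m+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!25] (1,0) rectangle (2,1);
\draw[thick] (-0.5,0) -- (4.5,0);
\draw[thick] (-0.5,1) -- (4.5,1);
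\foreach \i in {0,...,4}
  {\draw (\i,1) node[above]{$x_{\i}$} -- (\i,0) node[below]{$y_{\i}$};}
\foreach \i in {0,...,3}
  {\draw (\i,1) -- (\i+1,0);}
\end{tikzpicture}
\caption{A strip. The two shaded triangles project to the ring.}
\label{fig.strip}
\end{figure}

Every point of $V$ either is a vertex of $S$ or lies behind exactly one side of
$S$. We can therefore \emph{round} a point $v$ of $V$ to the first vertex
$\rho_S(v)$ of $S$ that one meets when moving clockwise from $v$, with
$\rho_S(v)=v$ if $v$ is a vertex of $S$. The map $\rho_S$ commutes with
$\gamma$. Its fibers are intervals for the circular order on $V$, and so chords
that do not cross are rounded to chords that do not cross.

Given any triangulation $T$, round both ends of every lift of every arc of $T$
and discard the chords that shrink to a point. We obtain a set $E(T)$ of
pairwise non-crossing chords, invariant under $\gamma$. Let $D(T)$ be the set of
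the slopes of the chords $x_iy_j$ in $E(T)$. Note the following two properties.
\begin{itemize}
\item[(A)] A chord of $E(T)$ with both ends in the same row is a side of $S$.
Otherwise, it would cross its image by $\gamma$.
\item[(B)] Two elements of $D(T)$ differ by at most $1$. Indeed, $x_0y_t$
crosses $x_1y_{s+1}$ when $t\geq s+2$.
\end{itemize}

We call a flip \emph{active} in the ring when its quadrilateral has a lift whose
four vertices have distinct images by $\rho_S$.

\begin{lem}\label{lem.one}
Consider a flip between two triangulations $T$ and $T'$. If it is not active,
then $D(T)=D(T')$. If it is active, then $D(T)$ and $D(T')$ are, in some order,
$\{s-1,s\}$ and $\{s,s+1\}$ for an integer $s$.
\end{lem}
\begin{proof}
Assume that the flip is not active. In each lift of its quadrilateral, two
vertices have the same image and, as the fibers of $\rho_S$ are intervals, so do
two consecutive vertices. Each diagonal then has the same image as one of the
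four edges of that lift. These edges are lifts of arcs common to $T$ and $T'$.
Hence, $E(T)=E(T')$.

Now assume that the vertices of some lift have four distinct images. Any two of
these images are joined by a chord from $E(T)$ or $E(T')$. By (A), they must be
$x_i$, $x_{i+1}$, $y_{j+1}$, and $y_j$ for some $i$ and $j$. With $s=j-i$, this
quadrilateral has two edges of slope $s$, and its diagonals have slopes $s-1$
and $s+1$. The result follows from (B).
\end{proof}

As $D(R)=\{0,1\}$ and $\F(\Sigma)$ is connected, Lemma~\ref{lem.one} shows that
$D(T)$ always consists of two consecutive integers. The smaller one is the
\emph{twist} $\tau(T)$ of $T$ around the ring. An active flip changes the twist
by $1$ and the other flips preserve it. By (B), a triangulation that contains
the arcs of slopes $m$ and $m+1$ has twist $m$.

\begin{lem}\label{lem.two}
If two rings of $R$ have no triangle in common, then no flip is active in both.
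\end{lem}
\begin{proof}
Suppose that some flip is. Moving one of the strips by a deck transformation, we
find strips $S$ and $S'$ above the two rings and a single quadrilateral on whose
vertices both $\rho_S$ and $\rho_{S'}$ are injective. As the strips share no
triangle, $S'$ lies behind a side $uv$ of $S$. Writing the intervals of the
circle counterclockwise, we can assume that the vertices of $S'$ are in $[u,v]$
and those of $S$ in $[v,u]$. Then $\rho_S$ is constant on $V\cap[u,v)$ and
$\rho_{S'}$ is constant on $V\cap[v,u)$. These two sets cover $V$, so one of
them contains two vertices of the quadrilateral, a contradiction.
\end{proof}

\section{Exponential growth}\label{sec.exp}

In order to prove Theorem~\ref{thm.exp}, it remains to find two rings. They will
be obtained by thickening curves.

\begin{lem}\label{lem.rings}
Let $c_1,\ldots,c_r$ be disjoint simple closed curves in the interior of
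$\Sigma\setminus P$, none of which bounds a disk with fewer than two punctures.
If each component of their complement contains a marked point, then they are the
cores of $r$ rings of one triangulation, no two of which share a triangle.
\end{lem}
\begin{proof}
Thicken the curves into disjoint annuli. Join each boundary circle of these
annuli to a marked point by a path outside of the annuli, in such a way that the
paths only meet at marked points. This can be done one circle at a time, because
a path that starts from a new circle does not disconnect the component that
contains it. Push each circle along its path until it becomes a loop based at
the marked point. By the assumption on disks, these loops are not contractible.
Each annulus is now a cylinder with one marked point on each boundary component.
Cut it into two triangles, identify homotopic arcs, and complete the resulting
set of arcs into a triangulation.
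\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exp}]
We first choose two curves as in Lemma~\ref{lem.rings}. In case (i), take two
disjoint curves whose union does not separate $\Sigma$. In case (ii), take two
disjoint non-separating curves that leave a puncture or a boundary component in
each of the two pieces they bound. In case (iii), let each curve surround either
one boundary component or two punctures, with at least one further puncture or
boundary component between the curves. The two inequalities in (iii) say
precisely that this is possible.

We get a triangulation $R$ with two rings that share no triangle. Let $\tau_1$
and $\tau_2$ be the corresponding twists, and $R_{m,n}$ the triangulation
obtained from $R$ by using slopes $m$ and $m+1$ in the first ring and slopes $n$
and $n+1$ in the second. Then $\tau_1(R_{m,n})=m$ and $\tau_2(R_{m,n})=n$. In
particular these triangulations are distinct, and $R_{m,n}$ is adjacent to both
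$R_{m+1,n}$ and $R_{m,n+1}$. For non-negative $m$ and $n$, this provides
$\binom{m+n}{m}$ paths of length $m+n$ from $R_{0,0}$ to $R_{m,n}$. By Lemmas
\ref{lem.one} and \ref{lem.two}, a flip changes $\tau_1+\tau_2$ by at most $1$,
so all of these paths are geodesics. It suffices to take
$m=\lfloor k/2\rfloor$ and $n=\lceil k/2\rceil$.
\end{proof}

\section{Polynomial growth}\label{sec.poly}

As in \cite{PP}, the polynomial bounds come from the fact that only boundedly
many flips along a geodesic are of an exceptional kind. Here, these are the
flips that fail to increase the twist. The other flips are forced, by the
following lemma, in which we use the notation of Section~\ref{sec.twist}.

\begin{lem}\label{lem.unique}
In any triangulation $T$, at most one flip increases $\tau$.
\end{lem}
\begin{proof}
Let $D(T)=\{s-1,s\}$ and consider a flip that increases $\tau$. By the proof of
Lemma~\ref{lem.one}, after translating by a power of $\gamma$, a lift of its
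quadrilateral is rounded to $x_0x_1y_{s+1}y_s$ and the removed diagonal to
$x_1y_s$. Hence, the lift of $T$ has a triangle $t$ whose vertices are rounded to
$x_0$, $x_1$, and $y_s$, and the flip is determined by $t$. Any other triangle
$t'$ in the lift of $T$ lies behind an edge $uv$ of $t$. The fiber of $\rho_S$
through the third vertex of $t$ is an interval that avoids $u$ and $v$, so it
contains no vertex of $t'$. This shows that $t$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poly}]
Let $c$ be a curve parallel to a boundary component of $\Sigma$. By
Lemma~\ref{lem.rings}, it is the core of a ring, which provides triangulations
$R_m$ and a twist $\tau$. Consider the group of the mapping classes that fix the
boundary and the punctures pointwise. It has finitely many orbits of
triangulations, since a given number of triangles can be glued and labeled in
only finitely many ways. For our two surfaces, this group is generated by the
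Dehn twist along $c$ \cite[Chapters 2 and 9]{FM}, which shifts the sequence
$(R_m)$ by one step. Hence, there is an integer $C$ such that every
triangulation is within distance $C$ of some $R_m$.

Consider two triangulations $T$ and $T'$ at distance $k$, with
$\tau(T)\leq\tau(T')$. If they are within distance $C$ of $R_m$ and $R_{m'}$,
respectively, then
$$
k\leq|m'-m|+2C\leq\tau(T')-\tau(T)+4C.
$$
So at most $4C$ flips along a geodesic from $T$ to $T'$ fail to increase $\tau$.
By Lemma~\ref{lem.unique}, the geodesic is determined by the times at which
these flips occur and by the arcs that they remove. Therefore,
$\Delta_k(\Sigma)\leq(\kappa k+1)^{4C}$.
\end{proof}

\section{The two remaining cases}\label{sec.rest}

This section proves Theorem~\ref{thm.rest}. Nothing above depends on it, and it
draws on classical results that we recall as we go.

For the $4$-punctured sphere, distances are bounded by a volume argument. The
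method goes back to \cite{STT} (see \cite{PW} for a recent use), and Anisov
\cite{Anisov} applied it to the torus bundles analogous to the manifolds below.
We need two facts.
\begin{itemize}
\item[(a)] Let $\varphi$ be a mapping class of a punctured surface without
boundary. Consider a path of length $\ell$ from a triangulation $T$ to
$\varphi(T)$, and assume that each arc belongs to only finitely many of the
triangulations $\varphi^i(T)$. Stacking one tetrahedron for each flip gives an
ideal triangulation of the mapping torus of $\varphi$ with $\ell$ tetrahedra
\cite{Agol,FH}.
\item[(b)] A topological ideal triangulation of a cusped hyperbolic $3$-manifold
$M$ of finite volume has at least $\mathrm{vol}(M)/v_3$ tetrahedra, where $v_3$
is the volume of the regular ideal tetrahedron \cite[Chapter 6]{Thurston}.
\end{itemize}

\begin{prop}\label{prop.sphere}
If $\Sigma$ is the $4$-punctured sphere, then
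$\Delta_k(\Sigma)\geq2^{\lfloor k/2\rfloor}$.
\end{prop}
\begin{proof}
View $\Sigma$ as the quotient of $\mathbb{R}^2$ by the half-turns about the
points of $\Z^2$, and $P$ as the image of $\Z^2$. Define vectors $e_j$, for $j$
in $\Z$, by $e_0=(1,0)$, $e_1=(0,1)$, and $e_{j+2}=e_j+e_{j+1}$. The lattice
segments of directions $e_j$, $e_{j+1}$, and $e_{j+2}$ project to a
triangulation $T_j$. It is isomorphic to the boundary of a tetrahedron, with one
pair of opposite edges for each direction. Flipping the two arcs of direction
$e_j$, in either order, changes $T_j$ into $T_{j+1}$. This gives $2^{2m}$ paths
of length $4m$ from $T_0$ to $T_{2m}$. It suffices to show that they are
geodesics for all positive $m$, since their initial segments of length $k$ then
provide the bound.

The linear map that sends each $e_j$ to $e_{j+2m}$ induces a mapping class
$\varphi$ such that $\varphi^i(T_0)=T_{2im}$. Apply (a) to one of our paths. When
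the path is extended periodically, each arc is created by one flip, is an edge
of the quadrilaterals of four flips, and is removed by a sixth. Thus, the
mapping torus $M$ of $\varphi$ is made of $4m$ tetrahedra, with six around each
edge. Taking them all regular and ideal gives $M$ a complete hyperbolic metric
of volume $4mv_3$. By (a) and (b), every path from $T_0$ to $T_{2m}$ has length
at least $4m$.
\end{proof}

For the one-holed torus, we use the following facts
\cite[Chapters 2, 3, and 9]{FM}. The group $G$ of the mapping classes that fix
the boundary pointwise is the braid group on three strands. It is torsion-free.
There is a homomorphism $h:G\rightarrow\Z$ that is injective on the center and
sends the positive Dehn twists along non-separating curves to $1$. The quotient
of $G$ by its center is $\mathrm{PSL}_2(\Z)$. That group acts, with vertex
stabilizers of order three, on the flip-graph $\mathcal{T}$ of the
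once-punctured torus, which is the tree dual to the Farey tessellation.

We also contract boundary arcs, as in \cite{PP17,Pournin}. Shrinking a boundary
arc to a point collapses the triangle incident to it into an arc. A flip
disappears in the process if this triangle is in its quadrilateral, and
otherwise it remains a flip.

\begin{prop}\label{prop.torus}
If $\Sigma$ is a one-holed torus, then
$\Delta_k(\Sigma)\geq2^{\lfloor k/4\rfloor}$.
\end{prop}
\begin{proof}
Gluing a triangle on a boundary arc adds a marked point and embeds the old
flip-graph in the new one. This embedding is isometric because contracting one
of the two new boundary arcs is a left inverse. We can therefore assume that
$\Sigma$ has only one marked point.

A triangulation then has three triangles, none of which is glued to itself. So
it consists of the triangle incident to the boundary and of a ring attached to
the other two edges of that triangle. There is only one such gluing, and a
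mapping class that preserves a triangulation fixes its boundary triangle and in
turn all of its triangles. Hence, $G$ acts freely and transitively on the
triangulations. Fix one of them, $T$. The two flips inside its ring lead to $aT$
and $a^{-1}T$, where $a$ is the positive Dehn twist along the core. Let $uT$ be a
third neighbor of $T$. As $G$ is torsion-free, the fourth is $u^{-1}T$. Thus
$\F(\Sigma)$ is the Cayley graph of $G$ for the generators $a$ and $u$.

Contracting the boundary to a puncture sends $T$ to a vertex $o$ of
$\mathcal{T}$. This vertex is fixed by $u$, so $u^3$ is central and $h(u)$ is
non-zero. Replacing $u$ by its inverse if needed, $h(u)\geq1$. The vertices
$a^io$ are distinct and form a path in the tree $\mathcal{T}$, so $a^i$ moves $o$
by a distance $|i|$.

Let $i$ and $j$ be non-negative, and suppose that $a^iu^{3j}$ is written with $I$
letters $a^{\pm1}$ and $J$ letters $u^{\pm1}$. The action on $\mathcal{T}$ and
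the homomorphism $h$ give
$$
i\leq I\quad\mbox{and}\quad i+3jh(u)\leq I+Jh(u).
$$
Adding $h(u)-1$ times the first inequality to the second, we get
$i+3j\leq I+J$. Therefore, all the $\binom{i+j}{j}$ words made of $i$ letters $a$
and $j$ blocks $u^3$ are geodesics, and they have the same ends because $u^3$ is
central. When $j=\lfloor k/4\rfloor$ and $i=k-3j$, there are at least $2^j$ of
them.
\end{proof}

\begin{rem}
Let $\Sigma^\star$ be $\Sigma$ with only one marked point kept on each boundary
component. Theorem 1.4 in \cite{PP} bounds $\Delta_k(\Sigma)$, for large $k$, by
a polynomial in $\max_{i\leq k}\Delta_i(\Sigma^\star)$ and in the largest size of
a ball of radius $k$ in $\F(\Sigma^\star)$. Without its explicit constants, this
follows from the classification, which only depends on $g$, $b$, and $p$. In the
exponential cases, the first quantity grows exponentially while
$\Delta_k(\Sigma)\leq\kappa^k$. In the polynomial cases, the second quantity
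exceeds $k$. In all other cases, $\Delta_k(\Sigma)\leq1$ for large $k$.
\end{rem}

\end{document}
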